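\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xt}{\tilde{X}}
\newcommand{\p}{\check{p}}
\newcommand{\q}{\check{q}}
\newcommand{\pa}{\partial}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\bd}{\mathrm{bd}}

\title{Lefschetz duality for intersection homology by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Valette's Lefschetz duality for the intersection homology of pseudomanifolds whose boundary need not have a collar. For one perversity in each complementary pair, the duality is a direct summand of Poincar\'e duality on the double. For the other one it follows by the five lemma.
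\end{abstract}

\maketitle

\section{Introduction}
Goresky and MacPherson \cite{gm1,gm2} proved Poincar\'e duality for the intersection homology of pseudomanifolds. The usual extension to a pseudomanifold $X$ with boundary requires a stratified collar of $\pa X$. Valette \cite[Theorem 7.1]{v} removed this hypothesis. He attached to every perversity $p$ a perversity $\p$ of the boundary, defined groups $I^pH_j(X)$ and $I^pH_j(X;\pa X)$ with it, and proved that intersection of cycles gives an isomorphism
$$\psi^j_X:I^pH_j(X;\pa X)\longrightarrow I^qH^{BM}_{l-j}(X)^*,\qquad l=\dim X,$$
for complementary perversities $p$ and $q$. His proof computes the local groups at the singular points of $\pa X$ in four cases and treats an exceptional degree separately. The local dualities are then glued by a double induction, which uses Hardt's theorem and exact sequences relative to open sets.

We prove the same theorem, for the same map and without assuming $X$ compact, with no local computation and no gluing. The double $\xt$ of $X$ is a pseudomanifold without boundary, whether or not $\pa X$ has a collar, and its reflection splits intersection homology into an even and an odd part. Since $p_3+q_3=1$, there are two cases. If $p_3=0$, then
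$$I^pH_*(X;\pa X)\simeq I^pH_*(\xt)^-,\qquad I^qH^{BM}_*(X)\simeq I^qH^{BM}_*(\xt)^+,$$
because the underlying chain complexes are isomorphic. These two summands are dual to each other since the reflection reverses the orientation. If $p_3=1$, we apply the first case to $(q,p)$ and use the five lemma once.

The only theorem on intersection homology that we use is Poincar\'e duality without boundary. The proof in \cite{v} uses it too, both at interior points and on $\pa X$. We take only definitions from \cite{v}. In particular, we prove that the pairing is well defined.

The double already appears in \cite{v}, where it serves to define the pairing. For manifolds, it is classical that the even and odd parts of the homology of the double are the absolute and relative homology. The five lemma argument is classical as well; see \cite[Theorem 7.10]{fm} for collared pseudomanifolds. Lemma \ref{lem_move} is a weak form of McCrory's stratified general position \cite{mc}. Discarding the simplices that lie in a codimension one stratum, as the odd part does, is the device behind Friedman's theory of general perversities \cite{f2}. Friedman and Hunsicker \cite{fh} regard a collared boundary as a union of strata with extreme perversities, and Saralegi-Aranguren \cite{s} derives Lefschetz duality from Poincar\'e duality in this way (the $\pa$-pseudomanifolds of \cite{s} have a collar by definition). What we add is Lemma \ref{lem_double}, which matches Valette's boundary perversity with the reflection, and the proof that results from it.

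\subsection*{Content of the paper}
Sections \ref{sect_ih} and \ref{sect_pa} contain the definitions. In Section \ref{sect_lem} we compare the chains of $X$ with those of $\xt$, and we show how to separate two chains. The pairing is constructed in Section \ref{sect_pair} and the duality is proved in Section \ref{sect_lef}.

\subsection*{Some notations and conventions}
Spaces are locally closed, globally subanalytic subsets of some $\R^n$. Filtrations, maps and local trivializations are subanalytic. We set $\dim\emptyset=-\infty$. Coefficients are real and $E^*$ is the dual of $E$. As in \cite{gm1}, a chain $c$ is a finite combination of oriented simplices of a triangulation, here subanalytic, taken up to refinement. Its support is denoted $|c|$. Borel--Moore chains, marked $BM$, are locally finite instead of finite. (Singular subanalytic chains give the same groups; see Section \ref{sect_rem}.) A sign $\pm$ in a formula for intersection numbers depends only on dimensions.

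\section{Intersection homology}\label{sect_ih}
A {\bf stratification} of $Z$ is a filtration by closed sets $\emptyset=Z_{-1}\subset Z_0\subset\dots\subset Z_m=Z$ which is locally trivial. This means that each point of $Z_i\setminus Z_{i-1}$ has an open neighborhood $B\times V$, with $B$ an open ball of $\R^i$, in which every $Z_k$ is the product of $B$ by a subset of $V$, and $Z_i$ is $B\times\{v_0\}$. We call $Z$ an $m$-dimensional {\bf stratified pseudomanifold} if moreover $Z_{m-1}=Z_{m-2}$ and the manifold $Z\setminus Z_{m-2}$ is dense. An orientation of $Z$ is an orientation of this manifold.

\begin{dfn}
A {\bf perversity} is a sequence $p=(p_k)_{k\geq2}$ with $p_2=0$ and $p_{k+1}-p_k\in\{0,1\}$. Two perversities are {\bf complementary} if their sum is $t$, where $t_k=k-2$. A subset $Y\subset Z$ is {\bf $(j;p)$-allowable} if
$$\dim Y\cap Z_{m-k}\leq j-k+p_k\qquad\text{for all }k\geq 2.$$
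A $j$-chain is {\bf $p$-allowable} if its support is $(j;p)$-allowable. The chains $c$ such that $c$ and $\pa c$ are $p$-allowable form a complex $I^pC_*(Z)$, with homology $I^pH_*(Z)$. Borel--Moore chains give $I^pH^{BM}_*(Z)$ in the same way.
\end{dfn}

\subsection{Poincar\'e duality}
In an oriented manifold, two locally finite cycles $a,b$ of complementary dimensions with $|a|\cap|b|$ compact have an intersection number $a\cdot b$. It is the cup product of their Poincar\'e duals evaluated on the fundamental class (cf.\ \cite[VIII.13]{d}). It is bilinear and commutative up to sign, and it changes sign with the orientation. Moreover,
\begin{equation}\label{eq_bord}
\pa e\cdot b=0\qquad\text{if $|e|\cap|b|$ is compact.}
\end{equation}
Two subsets of $Z$ are {\bf separated} if they have no common point in $Z_{m-2}$, and two chains are separated if their supports are. Separated cycles of complementary dimensions, one of which is finite, have an intersection number in the manifold $Z\setminus Z_{m-2}$.

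\begin{thm}[Goresky--MacPherson]\label{thm_gm}
Let $Z$ be an oriented $m$-dimensional stratified pseudomanifold and let $p+q=t$. The spaces $I^pH_j(Z)$ and $I^qH^{BM}_{m-j}(Z)$ are finite dimensional, and there is a perfect pairing between them whose value on $([a],[b])$ is $a\cdot b$ whenever $a$ and $b$ are separated.
\end{thm}

See \cite[\S\S2--3]{gm1} for compact $Z$, and \cite[\S5]{gm2} or \cite[V.9]{b} in general. The sheaf-theoretic pairing of the latter references is identified with the geometric one in \cite{f1}. As in \cite{v}, we use this theory with subanalytic chains. The dimensions are finite because a globally subanalytic set is a stratified product outside a compact set.

\section{$\pa$-Pseudomanifolds}\label{sect_pa}
The definitions of this section are those of \cite[\S3]{v}. Let $X$ have dimension $l$. Its {\bf boundary} $\pa X$ is the closure in $X$ of the set of points at which $X$ is locally a half-space of $\R^l$ at a boundary point.

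\begin{dfn}
The set $X$ is a {\bf stratified $\pa$-pseudomanifold} if it is given a stratification $X_0\subset\dots\subset X_l$, compatible with $\pa X$, such that $X\setminus\pa X$ and $\pa X$, filtered by the sets $X_i\setminus\pa X$ and $X_i\cap\pa X$, are stratified pseudomanifolds of dimensions $l$ and $l-1$.
\end{dfn}

From now on $X$ is a stratified $\pa$-pseudomanifold. By local triviality, $M:=X\setminus X_{l-2}$ is a manifold with boundary $\pa M=\pa X\setminus X_{l-2}$. We assume that $X$, that is $M$, is oriented. This orients $\pa X$. Subsets or chains of $X$ are {\bf separated} if they do not meet each other in $X_{l-2}$.

\subsection{Intersection homology of a $\pa$-pseudomanifold}
The {\bf boundary perversity} of $p$ is $\p_k:=p_{k+1}-p_3$. If $p+q=t$, then $\p+\q=t$. Let us call $Y\subset X$ {\bf strictly $(j;p)$-allowable} if
$$\dim Y\cap X_{l-k}\leq j-k+p_k\qquad\text{for all }k\geq2.$$

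\begin{dfn}
A subset $Y\subset X$ is {\bf $(j;p)$-allowable} if $cl(Y\setminus\pa X)$ is strictly $(j;p)$-allowable and $Y\cap\pa X$ is $(j;\p)$-allowable in the pseudomanifold $\pa X$. Allowable chains and the complex $I^pC_*(X)$ are then defined as before, and
$$I^pC_*(X;\pa X):=I^pC_*(X)/I^{\p}C_*(\pa X).$$
The homology groups are denoted $I^pH_*(X)$ and $I^pH_*(X;\pa X)$. The same definitions apply to Borel--Moore chains.
\end{dfn}

In both theories the pair $(X;\pa X)$ has a long exact sequence. Note also that $I^{\p}C_*(\pa X)$ consists exactly of the elements of $I^pC_*(X)$ supported in $\pa X$.

\subsection{A reformulation}
We have $X_{l-2}\cap\pa X=X_{l-3}\cap\pa X$. For $k\geq3$, codimension $k$ in $X$ is codimension $k-1$ in $\pa X$, and
$$j-(k-1)+\p_{k-1}=(j+1-p_3)-k+p_k.$$
So a subset of $\pa X$ is $(j;\p)$-allowable if and only if it is strictly $(j+1-p_3;p)$-allowable.

Using a triangulation compatible with $\pa X$, write a $j$-chain as $c=c_\inn+c_\bd$, where $c_\bd$ collects the simplices contained in $\pa X$. Then $|c_\inn|=cl(|c|\setminus\pa X)$. As $j\leq j+1-p_3$, we obtain
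\begin{equation}\label{eq_allow}
c\text{ is $p$-allowable}\iff
\begin{cases}
|c_\inn|\text{ is strictly $(j;p)$-allowable, and}\\
|c_\bd|\text{ is strictly $(j+1-p_3;p)$-allowable.}
\end{cases}
\end{equation}

\section{Two preliminary lemmas}\label{sect_lem}
\subsection{Even and odd chains of the double}
Let $\xt$ be obtained by gluing a second copy of $X$ to $X$ along $\pa X$. Let $\tau$ be the reflection exchanging the two copies, and let $\pi:\xt\to X$ be the folding map. Set $\xt_i:=\pi^{-1}(X_i)$ for $i\leq l-2$, and $\xt_{l-1}:=\xt_{l-2}$.

The complement of $\xt_{l-2}$ is the double $\tilde M$ of $M$, which is a manifold without boundary. The local trivializations of $X$ respect $\pa X$, so they double to local trivializations of $\xt$. Hence $\xt$ is a stratified pseudomanifold. The orientation of $M$ extends to $\tilde M$, and $\tau$ reverses it.

A superscript $+$ or $-$ on a vector space denotes the eigenspace of $\tau$ for $1$ or $-1$. The complex $I^pC_*(\xt)$ is the direct sum of the subcomplexes $I^pC_*(\xt)^\pm$, whose homology is therefore $I^pH_*(\xt)^\pm$. For a chain $c$ of $X$, put
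$$c^+:=c+\tau c,\qquad c^-:=c-\tau c.$$

\begin{lem}\label{lem_double}
The following holds for finite chains and for Borel--Moore chains.
\begin{enumerate}
\item[(a)] If $p_3=1$, then $c\mapsto c^+$ is an isomorphism $I^pC_*(X)\to I^pC_*(\xt)^+$.
\item[(b)] If $p_3=0$, then $c\mapsto c^-$ induces an isomorphism $I^pC_*(X;\pa X)\to I^pC_*(\xt)^-$. Moreover, $c_\bd\in I^{\p}C_*(\pa X)$ for every $c\in I^pC_*(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both maps commute with $\pa$. If we ignore allowability, $c\mapsto c^+$ is a bijection onto the even chains. The map $c\mapsto c^-$ is onto the odd chains, and its kernel consists of the chains of $\pa X$. We have
$$|c^+|=\pi^{-1}(|c|),\qquad |c^-|=\pi^{-1}(|c_\inn|),$$
and $\pi^{-1}(Y)$ is $(j;p)$-allowable in $\xt$ if and only if $Y$ is strictly $(j;p)$-allowable.

(a) By (\ref{eq_allow}), $c$ is $p$-allowable if and only if $c^+$ is. The same applies to $\pa c$.

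(b) By (\ref{eq_allow}), $c\mapsto c^-$ sends $I^pC_*(X)$ to $I^pC_*(\xt)^-$, and its kernel there is $I^{\p}C_*(\pa X)$. Let $c$ be any $j$-chain with $c^-\in I^pC_j(\xt)$. We claim that $c_\inn\in I^pC_j(X)$. Since $(c_\inn)^-=c^-$ and $c_\bd=c-c_\inn$, this gives both surjectivity and the last assertion.

As $c^-$ is allowable, $|c_\inn|$ is strictly $(j;p)$-allowable, so $c_\inn$ is $p$-allowable. Put $z:=\pa(c_\inn)$. As $z^-=\pa(c^-)$ is allowable, $|z_\inn|$ is strictly $(j-1;p)$-allowable. Finally, $|z_\bd|$ is strictly $(j;p)$-allowable because it lies in $|c_\inn|$. Since $p_3=0$, this is what (\ref{eq_allow}) requires of the $(j-1)$-chain $z$.
\end{proof}

\subsection{Separating two chains}
A {\bf move} is the end $h_1$ of a compactly supported isotopy $(h_s)_{s\in[0;1]}$ of $X$ which starts at the identity and preserves $\pa X$ and every $X_i$. It is small if $\sup_{s,x}|h_s(x)-x|$ is small. Moves preserve allowability. They also preserve absolute and relative intersection homology classes, because an allowable $j$-chain sweeps out an allowable $(j+1)$-chain during the isotopy.

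\begin{lem}\label{lem_move}
Let $p+q=t$. Let $K$ and $L$ be supports of chains of $X$, one of them compact. Assume that $K$ is strictly $(\alpha;p)$-allowable and $L$ is strictly $(\beta;q)$-allowable, with $\alpha+\beta\leq l+1$. Then there are arbitrarily small moves $h$ such that $h(K)$ and $L$ are separated.

This applies in particular to the supports of a $p$-allowable $j$-chain and a $q$-allowable $(l-j)$-chain, one of which is finite.
\end{lem}

\begin{proof}
For $i=l-k\leq l-2$ we have
\begin{equation}\label{eq_dim}
\dim (K\cap X_i)+\dim (L\cap X_i)\leq\alpha+\beta-2k+(k-2)<i,
\end{equation}
and moving $K$ does not affect this. Since $K$ or $L$ is compact, a condition $K\cap L\cap F=\emptyset$ with $F$ closed survives all sufficiently small moves of $K$.

Suppose that $K\cap L\cap X_{i-1}=\emptyset$, where $0\le i\leq l-2$. Cover the compact set $K\cap L\cap X_i$ by the interiors, in $X_i$, of finitely many compact sets $N$, each lying in the ball $B=B\times\{v_0\}$ of a chart $B\times V$. By the preceding remark, it suffices to achieve $K\cap L\cap N=\emptyset$ by an arbitrarily small move, for one $N$ at a time.

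Take compactly supported functions $\varphi:B\to[0;1]$, piecewise linear and equal to $1$ near $N$, and $\chi:V\to[0;1]$, continuous with $\chi(v_0)=1$. For small $u\in\R^i$, the isotopy
$$h_s(x,v):=(x+s\varphi(x)\chi(v)u,\ v)$$
defines a small move. If $h_1(K)$ meets $L\cap N$, then $u=y-x$ with $x\in K\cap B$ and $y\in L\cap B$. By (\ref{eq_dim}) these differences form a set of dimension less than $i$, so we can choose an arbitrarily small $u$ outside it. Doing this for $i=0,\dots,l-2$ separates $K$ from $L$.

For the last assertion, (\ref{eq_allow}) allows us to take $\alpha=j+1-p_3$ and $\beta=l-j+1-q_3$, whose sum is $l+1$.
\end{proof}

\section{Intersection pairings on $\pa$-pseudomanifolds}\label{sect_pair}
Let $c$ be a $j$-chain of $X$ with $|\pa c|\subset\pa X$, and let $d$ be an $(l-j)$-cycle of $X$. Assume that they are separated and that one of them is finite. Then $c^-$ is a cycle of $\xt$. Following \cite[\S6.2]{v}, we set
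$$\langle c,d\rangle:=c^-\cdot d,$$
computed in $\tilde M$. A sufficiently small move of $c$ does not change this number, by (\ref{eq_bord}) applied to the chain swept out by $c^-$. We shall use three formulas:
\begin{align}
\langle c,d\rangle&=\tfrac12\,c^-\cdot d^+,\label{eq_half}\\
\langle c,d\rangle&=\pm\langle d,c\rangle&&\text{if }\pa c=0,\label{eq_sym}\\
\langle c,d\rangle&=\pm\,\pa c\cdot d\quad\text{(computed in $\pa M$)}&&\text{if }|d|\subset\pa X.\label{eq_res}
\end{align}
The first holds because $\tau$ reverses the orientation, so that $c^-\cdot\tau d=-\tau(c^-)\cdot d=c^-\cdot d$. The other two are classical facts about the manifold with boundary $M$. Indeed, the Poincar\'e dual of $c^-$ restricts on $M$ to the Lefschetz dual of $c$, so $\langle c,d\rangle$ is the ordinary intersection number of a relative and an absolute cycle of $M$. Formula (\ref{eq_sym}) is then the commutativity of the cup product. Formula (\ref{eq_res}) holds because the dual of $c$ restricts on $\pa M$ to the dual of $\pm\pa c$ (cf.\ \cite[VIII.9]{d}).

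\begin{pro}\label{pro_pairing}
Let $p+q=t$. There is a unique bilinear pairing
$$I^pH_j(X;\pa X)\times I^qH^{BM}_{l-j}(X)\to\R$$
which takes the value $\langle c,d\rangle$ on separated representatives $c,d$. The same holds with $BM$ on the first factor instead of the second.
\end{pro}

\begin{proof}
We treat the two positions of $BM$ together and omit the superscript. By Lemma \ref{lem_move}, a representative of a class in one factor can be separated, by small moves, from finitely many given representatives of classes in the other. So we only have to show that $\langle c,d\rangle$ depends only on the classes of $c$ and $d$.

If $p_3=0$, then $q_3=1$, and this follows from Lemma \ref{lem_double}, formula (\ref{eq_half}) and Theorem \ref{thm_gm} for $\xt$.

Let $p_3=1$, so that $q_3=0$. Given separated pairs $(c,d)$ and $(c',d')$ representing the same classes, we may move $c'$ slightly so that it is also separated from $d$. Then
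$$\langle c,d\rangle-\langle c',d'\rangle=\langle c-c',d\rangle+\langle c',d-d'\rangle.$$
It is thus enough to prove that $\langle c,d\rangle=0$ when one of the two classes is zero.

Suppose that $c=\pa e+a$, with $e\in I^pC_{j+1}(X)$ and $a\in I^{\p}C_j(\pa X)$. After applying one small move to $c$, $e$ and $a$, we may assume that $a$, and hence $\pa e$, is separated from $d$. As $a^-=0$, formula (\ref{eq_sym}) gives
$$\langle c,d\rangle=\langle\pa e,d\rangle=\pm\langle d,\pa e\rangle.$$
This is zero by the first case, applied to $(q,p)$.

Suppose that $d=\pa e$, with $e\in I^qC_{l-j+1}(X)$. By (\ref{eq_allow}), $|c|$ is strictly $(j;p)$-allowable and $|e_\inn|$ is strictly $(l-j+1;q)$-allowable. By Lemma \ref{lem_move} we may assume that $c$ is separated from $e_\inn$, and hence from $\pa(e_\bd)=d-\pa(e_\inn)$. By (\ref{eq_res}),
$$\langle c,d\rangle=c^-\cdot\pa(e_\inn)\pm\pa c\cdot\pa(e_\bd).$$
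The first term is zero by (\ref{eq_bord}). The second is zero by Theorem \ref{thm_gm} for $\pa X$, since $\pa c\in I^{\p}C_*(\pa X)$ and, by Lemma \ref{lem_double}(b), $e_\bd\in I^{\q}C_*(\pa X)$.
\end{proof}

\subsection{The Lefschetz duality morphism}
The pairing defines a linear map
$$\psi^j_X:I^pH_j(X;\pa X)\to I^qH^{BM}_{l-j}(X)^*.$$
Separated representatives are dimensionally transverse in the sense of \cite{v}, and $\langle c,d\rangle$ is by definition the sum of the coefficients of the $0$-chain $c\cap d$ constructed there. By uniqueness, $\psi^j_X$ is the morphism of \cite[\S6.3]{v}.

\section{Lefschetz duality}\label{sect_lef}
\begin{thm}[Valette]\label{thm_lef}
Let $X$ be an oriented subanalytic stratified $\pa$-pseudomanifold of dimension $l$, and let $p+q=t$. For every $j$, the map $\psi^j_X$ is an isomorphism of finite dimensional spaces. Hence
$$I^pH_j(X;\pa X)\simeq I^qH^{BM}_{l-j}(X),$$
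and $I^pH_j(X;\pa X)\simeq I^qH_{l-j}(X)$ if $X$ is compact. The pairing between $I^pH^{BM}_j(X;\pa X)$ and $I^qH_{l-j}(X)$ is perfect as well.
\end{thm}

\begin{proof}
{\it First case: $p_3=0$ and $q_3=1$.} By Theorem \ref{thm_gm}, the pairing of $I^pH_j(\xt)$ with $I^qH^{BM}_{l-j}(\xt)$ is perfect. It satisfies $\tau\xi\cdot\tau\eta=-\xi\cdot\eta$, since $\tau$ reverses the orientation. Eigenspaces of the same sign are therefore orthogonal, and so the restriction
$$I^pH_j(\xt)^-\times I^qH^{BM}_{l-j}(\xt)^+\to\R$$
is perfect. By Lemma \ref{lem_double} and (\ref{eq_half}), this restriction is twice the pairing of Proposition \ref{pro_pairing}. The argument is the same with $BM$ on the first factor.

{\it Second case: $p_3=1$ and $q_3=0$.} We map the exact sequence of $(X;\pa X)$ for $p$ to the dual of the Borel--Moore sequence for $q$:
$$\begin{CD}
I^{\p}H_j(\pa X)@>{\simeq}>>I^{\q}H^{BM}_{l-j-1}(\pa X)^*\\
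@VVV @VV{\pa^*}V\\
I^pH_j(X)@>{\simeq}>>I^qH^{BM}_{l-j}(X;\pa X)^*\\
@VVV @VVV\\
I^pH_j(X;\pa X)@>{\psi^j_X}>>I^qH^{BM}_{l-j}(X)^*\\
@V{\pa}VV @VVV\\
I^{\p}H_{j-1}(\pa X)@>{\simeq}>>I^{\q}H^{BM}_{l-j}(\pa X)^*\\
@VVV @VV{\pa^*}V\\
I^pH_{j-1}(X)@>{\simeq}>>I^qH^{BM}_{l-j+1}(X;\pa X)^*.
\end{CD}$$
The first and fourth rows are Poincar\'e duality on $\pa X$. The second and fifth rows send $c$ to $\langle\,\cdot\,,c\rangle$, and they are isomorphisms by the first case applied to $(q,p)$.

By Lemma \ref{lem_move}, commutativity can be tested on separated representatives. The second square commutes up to sign by (\ref{eq_sym}), and the other three by (\ref{eq_res}). By the five lemma, $\psi^j_X$ is an isomorphism. The spaces in the middle row are finite dimensional by exactness. Moving $BM$ to the left column gives the last assertion.
\end{proof}

\subsection{A concluding remark and an example}\label{sect_rem}
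In \cite{v} chains are written with singular subanalytic simplices, while allowability is, as here, a condition on supports. This gives the same groups. Indeed, let $\mathcal P_j$ be the directed set of compact pairs $(K;K')$ such that $K$ is $(j;p)$-allowable and $K'\subset K\cap\pa X$ is $(j-1;p)$-allowable. With either kind of chains, the definitions say that $I^pH_j(X;\pa X)$ is the image of
$$\varinjlim_{\mathcal P_j}H_j(K;K')\longrightarrow\varinjlim_{\mathcal P_{j+1}}H_j(K;K'),$$
and this involves only ordinary homology. Taking $K'=\emptyset$ gives the absolute groups. The Borel--Moore groups are the groups relative to a product neighborhood of infinity, for either kind of chains and whether or not supports are required to be subanalytic at infinity.

\begin{exa}
Let $X$ be the suspension of an annulus. This is the example of \cite{v}: the boundary consists of two spheres joined at both poles, and it has no collar. The double $\xt$ is the suspension of a torus, and $\tau$ has eigenvalues $1$ and $-1$ on the first homology of this torus. We list dimensions in degrees $0,1,2,3$.

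Those of $I^0H_*(\xt)$ and $I^tH_*(\xt)$ are $(1,2,0,1)$ and $(1,0,2,1)$. Lemma \ref{lem_double} gives $(0,1,0,1)$ for $I^0H_*(X;\pa X)$ and $(1,0,1,0)$ for $I^tH_*(X)$. This is the first case of the theorem.

The intersection homology of $\pa X$ has dimensions $(2,0,2,0)$ and maps onto $I^tH_*(X)$. Hence $I^tH_*(X;\pa X)$ has dimensions $(0,1,0,1)$, whereas $I^tH_*(\xt)^-$ has dimensions $(0,0,1,1)$. So for $p_3=1$ the relative groups need not be the odd part of the homology of the double, which is why the proof has a second case.
\end{exa}

\end{document}
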